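\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}

\newtheorem*{mainthm}{Theorem 1}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{teo}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{exmpl}[lem]{Example}

\begin{document}

\noindent{\LARGE\bf The arithmetic Nullstellensatz from a single resultant}

\vspace{6mm}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\small{\bf Abstract.}
We give a short elementary proof of the degree and height estimates of Krick,
Pardo and Sombra for the Nullstellensatz over $\Z$, with smaller constants.

The B\'ezout identity is obtained as one coefficient of the classical identity
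which writes a resultant as a combination of its arguments, applied to a
perturbation of the input system. Neither heights of varieties nor duality
theory are used, and the same argument covers the ring of integers of any
number field.}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

Suppose that $f_1,\dots,f_s\in\Z[x_1,\dots,x_n]$ have no common complex zero.
Hilbert's Nullstellensatz then provides a B\'ezout identity
\[
a=g_1f_1+\cdots+g_sf_s,\qquad a\in\Z\setminus\{0\},\quad
g_j\in\Z[x_1,\dots,x_n].
\]
An arithmetic Nullstellensatz bounds both the degrees and the coefficients in
such an identity. Coefficients are measured by the {\em height} $h(f)$, the
logarithm of the largest absolute value of a coefficient of $f$.
Krick, Pardo and Sombra \cite[Thm.~1]{KPS} showed that, for an input of degree
at most $d\ge1$ and height at most $h$, one can achieve
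\begin{equation}\label{kps}
\begin{aligned}
\deg g_j&\le 4\,n\,d^n,\\
h(a),\,h(g_j)&\le 4\,n\,(n+1)\,d^n\,\bigl(h+\log s+(n+7)\,d\,\log(n+1)\bigr).
\end{aligned}
\end{equation}
Our purpose is to give a simple proof of this theorem, in a somewhat
stronger form:

\begin{mainthm}
Let $n,d\ge1$. Assume that $f_1,\dots,f_s\in\Z[x_1,\dots,x_n]$ have degree at
most $d$, height at most $h$, and no common zero in $\C^n$.

Then one can find $a\in\Z\setminus\{0\}$ and
$g_1,\dots,g_s\in\Z[x_1,\dots,x_n]$ with
\begin{itemize}
\item $a=g_1f_1+\cdots+g_sf_s$,
\item $\deg g_j\le (n+1)\,d^n+n\,(d-1)$,
\item $h(a),\,h(g_j)\le (n+1)\,d^n\,
\bigl(h+\log s+4\log\binom{n+d}{n}\bigr)$.
\end{itemize}
\end{mainthm}

This contains (\ref{kps}). Indeed, the degree bound is at most $(2n+1)\,d^n$,
and $\binom{n+d}{n}\le(n+1)^d$, so that the height bound is smaller than the
one in (\ref{kps}) by a factor of at least $4n$. There is little room for
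further improvement: an example of Masser and Philippon requires
$\deg g_1\ge d^n-d$, and an example in \cite{KPS} requires $h(a)\ge d^nh$.

\medskip

The degree problem was the first to be settled. Hermann's doubly exponential
bound \cite{Her} was brought down to a singly exponential one by Brownawell
\cite{Bro}, and Koll\'ar \cite{Kol} reached
$\deg (g_jf_j)\le\max\{3,d\}^n$. Jelonek \cite{Jel} later found a much shorter
route to bounds of this order, through a finite projection and Perron's theorem
on algebraic dependence.

As for heights, Philippon \cite{Phi} estimated the integer $a$. Berenstein and
Yger \cite{BY} estimated the $g_j$ by analytic means, and Krick and Pardo
\cite{KP} did so algebraically. The proof of (\ref{kps}) in \cite{KPS} puts the
equations in general position and divides successively modulo complete
intersections with the Tate trace formula. Each division is controlled by a
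theory of local heights of varieties.

D'Andrea, Krick and Sombra \cite{DKS} gave a second approach, combining
Jelonek's construction with arithmetic intersection theory in products of
projective spaces. For $n+1$ polynomials of degree $d$ it yields
\[
\deg(g_jf_j)\le d^{n+1},\qquad
h(a),\,h(g_j)\le (n+1)\,d^n\,h+(4n+8)\log(n+3)\,d^{n+1}.
\]
The term in $h$ is the same as in Theorem~1, but this degree bound does not
imply the one in (\ref{kps}) when $d$ is large. On the other hand, the results
of \cite{DKS} hold over arbitrary varieties and take the individual degrees and
heights into account. We do not treat these refinements, nor the intrinsic and
sparse estimates of \cite{KPS}.

\medskip

Our proof runs as follows. The resultant of $n+1$ polynomials $q_0,\dots,q_n$
of degree $d$ satisfies a universal identity
\[
R(q_0,\dots,q_n)=A_0\,q_0+\cdots+A_n\,q_n,\qquad \deg_x A_i\le n\,(d-1).
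\]
For linear combinations of the $f_j$ the left-hand side may vanish, because of
common zeros at infinity. We therefore take
\begin{equation}\label{pert}
q_i:=\sum_{j=1}^s t_{ij}\,f_j(x)+\eps\sum_{l=1}^n (x_l-y_l)\,W_{il}(x),
\end{equation}
where $t_{ij},\eps,y_l$ are indeterminates and the $W_{il}$ are generic forms
of degree $d-1$. As the $f_j$ have common zeros only at infinity, the lowest
term in $\eps$ of the resultant depends only on the part of degree $d$ of the
perturbation. Hence it is free of $y$. Setting $y=x$ leaves this term
untouched, while it removes the perturbation from the $q_i$. Comparing one
coefficient on both sides gives the B\'ezout identity.

We quote only three textbook results: the existence of the resultant,
Buchberger's criterion for coprime leading monomials, and Puiseux's theorem.
In particular, no effective Nullstellensatz and no height estimate is assumed.

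\medskip

Several of the ideas come from earlier work. Perturbing a degenerate system and
keeping the lowest term of its resultant is Canny's method \cite{Can}, developed
further in \cite{Roj}, \cite{Pog} and recently applied to the complexity of the
consistency problem in \cite{AGS}. Reading a B\'ezout identity off an extreme
coefficient of an eliminant is Jelonek's idea \cite{Jel}, and it is carried out
with indeterminate coefficients in \cite{DKS}. These two papers are the closest
to ours, and Proposition~\ref{trailing} takes the place of their finiteness
argument. The universal identity goes back to Hurwitz \cite{Hur} and Macaulay
\cite{Mac}. To our knowledge, the new points are the perturbation (\ref{pert}),
which vanishes on the diagonal $y=x$, its combination with
Proposition~\ref{trailing}, and the elementary estimate for the $A_i$.

\medskip

The text is organized in three sections.

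In Section 1, we prove the universal identity and bound its coefficients.

In Section 2, we study the lowest term of the perturbed resultant.

In Section 3, we deduce Theorem 1 and its analogue over number fields.


\section{Estimates for the generic resultant}

We fix integers $n,d\ge1$ and write
\[
N:=\binom{n+d}{n},\qquad D:=(n+1)\,d^n,\qquad \rho:=(n+1)(d-1)+1,
\]
together with $x:=(x_1,\dots,x_n)$ and $X:=(x_0,x_1,\dots,x_n)$.

For a complex polynomial $P$, we denote by $\|P\|$ the sum of the moduli of its
coefficients with respect to {\em all} of its indeterminates. This norm is
submultiplicative. It does not increase when we identify two variables, set a
variable equal to $1$, or extract a coefficient.

\subsection{Resultants and inertia forms}

Consider the generic forms
\[
\Phi_i:=\sum_{|\alpha|=d}c_{i\alpha}\,X^\alpha,\qquad 0\le i\le n,
\]
each of which has $N$ indeterminate coefficients. Their {\em resultant} is a
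polynomial $R\in\Z[c]$ with the following properties
\cite[Ch.~3, Thms.~2.3 and 3.1]{CLO2}, \cite{Jou}:
\begin{itemize}
\item[(R1)] For forms $G_0,\dots,G_n$ of degree $d$ over an algebraically closed
field $k\supset\Q$, we have $R(G_0,\dots,G_n)=0$ if and only if they have a
common zero in $\PP^n(k)$.
\item[(R2)] $R$ is homogeneous of degree $d^n$ in the coefficients of each
$\Phi_i$, and so of total degree $D$.
\item[(R3)] $R(x_0^d,\dots,x_n^d)=1$.
\end{itemize}

Let $I:=(\Phi_0,\dots,\Phi_n)$ and $J:=(\Phi_1,\dots,\Phi_n)$, as ideals of
$\Q[c,X]$. Let $b_i$ be the coefficient of $x_i^d$ in $\Phi_i$. In a
lexicographic order with $b_0,\dots,b_n$ as the largest variables, the leading
monomial of $\Phi_i$ is $b_ix_i^d$. Polynomials with pairwise coprime leading
monomials form a Gr\"obner basis \cite[Ch.~2, \S9]{CLO1}. Applied to $I$ and to
$J$, this gives:
\begin{itemize}
\item[(G1)] Every non-zero element of $I$ contains a monomial divisible by some
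$b_ix_i^d$.
\item[(G2)] $x_0$ is not a zero-divisor modulo $J$, since it does not occur in
the leading monomials of $\Phi_1,\dots,\Phi_n$.
\end{itemize}

The next lemma is Hurwitz's classical theorem on inertia forms \cite{Hur}, see
also \cite{Jou}. We include a proof for completeness.

\begin{lem}\label{hurwitz}
Let $G\in\Q[c,X]$ be homogeneous in $X$ of degree at least $\rho$. If
$x_0^mG\in I$ for some $m$, then $G\in I$.
\end{lem}

\begin{proof}[Proof.--]
We use induction on $n$, allowing additional indeterminates in the coefficient
ring. We start at $n=0$, where $I=(b_0x_0^d)$, $\rho=d$, and the claim is clear.

Let $n\ge1$. It is enough to treat $m=1$. Write $x_0G=\sum_iB_i\Phi_i$, with
each $B_i$ homogeneous in $X$ of degree at least $\rho+1-d=n(d-1)+1$. Denote by
a bar the specialization $x_0=0$. Then $\bar B_0\bar\Phi_0\in\bar J$, and
$\bar J$ is generated by $n$ generic forms in $x_1,\dots,x_n$.

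The coefficient $z$ of $x_1^d$ in $\Phi_0$ does not occur in these $n$ forms.
Modulo $\bar J$ and after inverting $x_1$, the element $\bar\Phi_0$ is thus a
polynomial in the indeterminate $z$ with invertible leading coefficient, and so
it is not a zero-divisor. Hence $x_1^{e}\bar B_0\in\bar J$ for some $e$, and the
inductive hypothesis gives $\bar B_0\in\bar J$.

This means that $B_0\equiv x_0B \pmod J$ for some $B$. Therefore
$x_0\,(G-B\,\Phi_0)\in J$, and $G\in I$ by (G2).
\end{proof}

\subsection{A B\'ezout identity for generic forms}

We first bound the resultant itself. An estimate of this type, valid also for
sparse resultants, is due to Sombra \cite{Som}. Here it is enough to apply
Gershgorin's argument to Canny's generalized characteristic polynomial.

\begin{lem}\label{normR}
$\|R\|\le N^{2D}$.
\end{lem}

\begin{proof}[Proof.--]
Let $V_0,\dots,V_n$ be complex forms of degree $d$ whose coefficients have
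modulus at most $1$. By (R2) and (R3), the polynomial
\[
p(z):=R(z\,x_0^d-V_0,\dots,z\,x_n^d-V_n)
\]
is monic of degree $D$. If $p(z)=0$, then (R1) gives
$\xi\in\C^{n+1}\setminus\{0\}$ with $z\,\xi_i^d=V_i(\xi)$ for all $i$. Taking $i$
with $|\xi_i|$ maximal, we get $|z|\le N$. Hence
$|R(V_0,\dots,V_n)|=|p(0)|\le N^D$.

By Cauchy's inequality, every coefficient of $R$ has modulus at most $N^D$. By
(R2), there are at most $(N^{d^n})^{n+1}=N^D$ of them.
\end{proof}

\begin{prop}\label{universal}
There are $A_0,\dots,A_n\in\Z[c,x]$ such that
\begin{itemize}
\item $R=A_0\,\Phi_0(1,x)+\cdots+A_n\,\Phi_n(1,x)$,
\item $\deg_cA_i\le D-1$ and $\deg_xA_i\le n\,(d-1)$,
\item $\|A_0\|+\cdots+\|A_n\|\le N^{3D}$.
\end{itemize}
\end{prop}

\begin{proof}[Proof.--]
In $R$, subtract $\Phi_i(1,x)$ from the coefficient of $x_0^d$ in $\Phi_i$, for
every $i$. The result is zero by (R1), because the modified forms vanish at the
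point $(1,x)$. Hence $R$ lies in the ideal generated by the $\Phi_i(1,x)$.
Homogenizing, we get $x_0^mR\in I$ for some $m$, and so $x_0^\rho R\in I$ by
Lemma~\ref{hurwitz}.

We now divide $x_0^\rho R$ by the $\Phi_i$, one unit at a time. Give a monomial
$\mu$ the weight $\omega(\mu):=N^e$, where $e$ is its total degree in
$b_0,\dots,b_n$. For $G=\sum_\mu\lambda_\mu\,\mu\in\Z[c,X]$, set
$\omega(G):=\sum_\mu|\lambda_\mu|\,\omega(\mu)$.

Let $G\in I\cap\Z[c,X]$ be non-zero. By (G1), it contains a monomial
$\mu\,b_ix_i^d$, whose coefficient has sign $\theta=\pm1$. Set
$G':=G-\theta\,\mu\,\Phi_i\in I\cap\Z[c,X]$. The modulus of this coefficient
drops by $1$, and its monomial has weight $N\omega(\mu)$. The only other
coefficients which change do so by $1$, and belong to $N-1$ monomials of weight
$\omega(\mu)$. Thus
\[
\omega(G')\le\omega(G)-N\omega(\mu)+(N-1)\,\omega(\mu)\le\omega(G)-1 .
\]
Starting from $x_0^\rho R$, we therefore reach $0$ in at most
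$\omega(x_0^\rho R)$ steps, and
\[
\omega(x_0^\rho R)\le N^D\,\|R\|\le N^{3D}
\]
by Lemma~\ref{normR}. So $x_0^\rho R$ is a sum of at most $N^{3D}$ terms
$\pm\mu\,\Phi_i$.

Each step preserves homogeneity of degree $D$ in $c$ and of degree $\rho$ in
$X$. Hence each $\mu$ has degree $D-1$ in $c$ and degree $\rho-d=n(d-1)$ in $X$.
It remains to collect terms and set $x_0=1$.
\end{proof}


\section{Perturbation of an inconsistent system}

In this section $f_1,\dots,f_s\in\C[x]$ have degree at most $d$ and no common
zero in $\C^n$. The common zeros of the forms
$F_j:=x_0^d\,f_j(x_1/x_0,\dots,x_n/x_0)$ then lie in the hyperplane $x_0=0$.
With new indeterminates $t_{ij}$ and $\eps$, set
\[
G_i:=\sum_{j=1}^s t_{ij}\,F_j+\eps\,\Phi_i,\qquad 0\le i\le n .
\]
The resultant of these forms is not zero, since it reduces to $\eps^DR$ for
$t=0$. So we can write
\begin{equation}\label{lowest}
R(G_0,\dots,G_n)=\eps^k\,T+(\text{higher powers of }\eps),\qquad
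T\in\C[t,c]\setminus\{0\}.
\end{equation}

Let $\K:=\bigcup_{m\ge1}\C((\eps^{1/m}))$ be the field of Puiseux series, which
is algebraically closed \cite[Ch.~IV, \S3]{Wal}. We expand a non-zero polynomial
over $\K$ as a series in $\eps$ whose coefficients are complex polynomials. The
least exponent which occurs is its {\em order}, and the corresponding
coefficient is its {\em trailing coefficient}. The trailing coefficient of a
product is the product of the trailing coefficients.

\begin{prop}\label{trailing}
The polynomial $T$ involves only the $t_{ij}$ and the $c_{i\alpha}$ with
$\alpha_0=0$, that is, the coefficients of the forms $\Phi_i(0,x)$.
\end{prop}

\begin{proof}[Proof.--]
We show that $T$ is free of the $c_{0\alpha}$ with $\alpha_0>0$. The same
argument applies to every other index $i$.

It suffices to check this after giving arbitrary complex values to all the
$t_{ij}$ and $c_{i\alpha}$ with $i\ge1$, and we may assume that $T$ stays
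non-zero. Then $G_1,\dots,G_n$ are forms over $\K$, and $T$ is still the trailing
coefficient of $R(G_0,\dots,G_n)$.

In particular, $R(\Phi_0,G_1,\dots,G_n)$ is a non-zero polynomial over $\K$ in
the $c_{0\alpha}$. By (R1), its zero set is the union of the hyperplanes
$\Phi_0(\xi)=0$, where $\xi$ runs over the common zeros of $G_1,\dots,G_n$ in
$\PP^n(\K)$. A hypersurface contains only finitely many hyperplanes, so every
irreducible factor of this polynomial is one of the linear forms $\Phi_0(\xi)$,
up to a scalar. Replacing $\Phi_0$ by $G_0$, we obtain Poisson's product formula
\[
R(G_0,\dots,G_n)=\lambda\,\prod_\xi G_0(\xi),\qquad\lambda\in\K^*,
\]
over a finite list of points $\xi\in\K^{n+1}\setminus\{0\}$, possibly with
repetitions. Hence it is enough to prove the claim for the trailing coefficient
of each factor
\[
G_0(\xi)=\sum_{j=1}^s t_{0j}\,F_j(\xi)+\eps\,\Phi_0(\xi).
\]

Rescale $\xi$ so that $\xi=\zeta+(\text{terms of positive order})$, with
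$\zeta\in\C^{n+1}\setminus\{0\}$. Then $\eps\,\Phi_0(\xi)$ has order $1$ and
trailing coefficient $\Phi_0(\zeta)$. As the $t_{0j}$ and $c_{0\alpha}$ are
independent variables, nothing cancels between the summands of $G_0(\xi)$. There
are two cases.

If some $F_j(\xi)$ has order less than $1$, then the trailing coefficient of
$G_0(\xi)$ is a linear form in the $t_{0j}$ alone.

Otherwise, the trailing coefficient is $\Phi_0(\zeta)$ plus a linear form in the
$t_{0j}$. In this case $F_j(\zeta)=0$ for all $j$, which forces $\zeta_0=0$. So
$\Phi_0(\zeta)$ involves only the $c_{0\alpha}$ with $\alpha_0=0$.
\end{proof}

The absence of common zeros is essential here:

\begin{exmpl}
Let $n=d=s=1$. Write $\Phi_i=c_{i0}\,x_0+c_{i1}\,x_1$ and $t_i:=t_{i1}$, so that
$R=c_{00}\,c_{11}-c_{01}\,c_{10}$. For $f_1=1$ we find
$T=t_0\,c_{11}-t_1\,c_{01}$, as predicted. For $f_1=x_1$, which has a zero, we
find $T=t_1\,c_{00}-t_0\,c_{10}$.
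\end{exmpl}


\section{An effective arithmetic Nullstellensatz}

\subsection{Construction of the B\'ezout identity}

We work over an arbitrary subring $\cO$ of $\C$, which costs nothing more. Given
a ring homomorphism $\sigma:\cO\to\C$ and a family of polynomials over $\cO$, we
denote by $H_\sigma(\,\cdot\,)$ the maximum of $1$ and of the numbers
$|\sigma(\lambda)|$, where $\lambda$ runs over the coefficients of the family.

\begin{teo}\label{general}
Assume that $f_1,\dots,f_s\in\cO[x]$ have degree at most $d$ and no common zero
in $\C^n$.

Then one can find $a\in\cO\setminus\{0\}$ and $g_1,\dots,g_s\in\cO[x]$ with
\begin{itemize}
\item $a=g_1f_1+\cdots+g_sf_s$,
\item $\deg g_j\le D+n\,(d-1)$,
\item $H_\sigma(a,g_1,\dots,g_s)\le
\bigl(s\,N^4\,H_\sigma(f_1,\dots,f_s)\bigr)^D$ \ for every $\sigma:\cO\to\C$.
\end{itemize}
\end{teo}

\begin{proof}[Proof.--]
Let $y=(y_1,\dots,y_n)$ be new variables. For $0\le i\le n$ and $1\le l\le n$,
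let $W_{il}(x)$ be a generic form of degree $d-1$ in $x$, and write $w$ for the
set of all the coefficients of these forms. As in (\ref{pert}), set
\[
u_i:=\sum_{l=1}^n(x_l-y_l)\,W_{il}(x),\qquad
q_i:=\sum_{j=1}^s t_{ij}\,f_j+\eps\,u_i .
\]
We regard $q_0,\dots,q_n$ as polynomials of degree at most $d$ in $x$, and we
denote by $\gamma=(\gamma_{i\alpha})$ the family of their coefficients, indexed
like $c$. Thus $\gamma_{i\alpha}\in\cO[t,w,\eps,y]$.

\smallskip

First we define $a$. The polynomial $R(\gamma)$ is obtained from (\ref{lowest})
by specializing $\Phi_i(1,x)$ to $u_i$. This specializes $\Phi_i(0,x)$ to
$\sum_l x_l\,W_{il}$, which is free of $y$. By Proposition~\ref{trailing}, the
coefficient of $\eps^k$ in $R(\gamma)$ is therefore a polynomial
$T^*\in\cO[t,w]$. Moreover $T^*\ne0$, because every $(n+1)$-tuple of complex
forms of degree $d$ in $x$ is a value of $(\sum_l x_l\,W_{il})_{0\le i\le n}$.

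Let $M$ be $\eps^k$ times a monomial which occurs in $T^*$. If we view
$R(\gamma)$ as a polynomial in $t,w,\eps$ over $\cO[y]$, then the coefficient of
$M$ is a {\em constant} $a\in\cO\setminus\{0\}$.

\smallskip

Next we define the $g_j$. Proposition~\ref{universal} gives
$R(\gamma)=\sum_iA_i(\gamma,x)\,q_i$. In this identity we substitute $y=x$. The
$u_i$ vanish, and we are left with
\[
R(\gamma)\big|_{y=x}=\sum_{j=1}^sP_j\,f_j,\qquad
P_j:=\sum_{i=0}^n t_{ij}\,A_i(\gamma,x)\big|_{y=x}.
\]
Both sides are polynomials in $t,w,\eps$ over $\cO[x]$. Let $g_j\in\cO[x]$ be
the coefficient of $M$ in $P_j$. The coefficient of $M$ on the left is still
$a$, and so
\[
a=g_1f_1+\cdots+g_sf_s .
\]

\smallskip

It remains to check the estimates. Each $\gamma_{i\alpha}$ has degree at most
$1$ in $y$, whence
\[
\deg g_j\le\max_i\,(\deg_cA_i+\deg_xA_i)\le D-1+n\,(d-1).
\]
Fix $\sigma$, let it act on coefficients, and put
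$H:=H_\sigma(f_1,\dots,f_s)\ge1$. The coefficient of a monomial in $x$ in $u_i$
is a sum of at most $n$ monomials in $w,y$ with signs $\pm1$. Since $n+1\le N$,
we get
\[
\|\sigma(\gamma_{i\alpha})\|\le s\,H+n\le s\,N\,H .
\]
The polynomials $R$ and $A_i$ have integer coefficients and degree at most $D$
in $c$. Hence Lemma~\ref{normR} and Proposition~\ref{universal} give
\begin{align*}
|\sigma(a)|&\le\|R\|\,(sNH)^D\le(s\,N^4H)^D,\\
\|\sigma(g_j)\|&\le\sum_{i=0}^n\|A_i\|\,(sNH)^{D}\le(s\,N^4H)^D.\qedhere
\end{align*}
\end{proof}

\subsection{Proof of Theorem 1}

Apply Theorem~\ref{general} with $\cO=\Z$, and take logarithms. As
$D=(n+1)\,d^n$ and $N=\binom{n+d}{n}$, the resulting bounds are exactly those of
Theorem~1. \qed

\medskip

Now let $K\subset\C$ be a number field, with ring of integers $\cO_K$. For a
family of polynomials over $\cO_K$, the non-archimedean places do not contribute
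to the height used in \cite{KPS}, which reduces to
\[
h(f_1,\dots,f_s)=\frac1{[K:\Q]}\sum_{\sigma:K\hookrightarrow\C}
\log H_\sigma(f_1,\dots,f_s).
\]
The identity in Theorem~\ref{general} does not depend on $\sigma$. Averaging
over the embeddings, we obtain the following sharpening of
\cite[Thm.~3.6]{KPS}:

\begin{cor}
Assume that $f_1,\dots,f_s\in\cO_K[x]$ have degree at most $d$ and no common zero
in $\C^n$, and put $h:=h(f_1,\dots,f_s)$.

Then one can find $a\in\cO_K\setminus\{0\}$ and $g_1,\dots,g_s\in\cO_K[x]$ with
\begin{itemize}
\item $a=g_1f_1+\cdots+g_sf_s$,
\item $\deg g_j\le(n+1)\,d^n+n\,(d-1)$,
\item $h(a,g_1,\dots,g_s)\le(n+1)\,d^n\,
\bigl(h+\log s+4\log\binom{n+d}{n}\bigr)$.
\end{itemize}
\end{cor}


\begin{thebibliography}{99}

\bibitem{AGS} R. Andrews, A. Garg, \'E. Schost,
{\em Hilbert's Nullstellensatz is in the counting hierarchy},
arXiv:2602.17904 (2026).

\bibitem{BY} C. A. Berenstein, A. Yger,
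{\em Effective B\'ezout identities in $\Q[z_1,\dots,z_n]$},
Acta Math. {\bf 166} (1991), 69--120.

\bibitem{Bro} W. D. Brownawell,
{\em Bounds for the degrees in the Nullstellensatz},
Ann. of Math. {\bf 126} (1987), 577--591.

\bibitem{Can} J. Canny,
{\em Generalised characteristic polynomials},
J. Symbolic Comput. {\bf 9} (1990), 241--250.

\bibitem{CLO1} D. Cox, J. Little, D. O'Shea,
{\em Ideals, varieties, and algorithms}, 2nd ed., Springer, 1997.

\bibitem{CLO2} D. Cox, J. Little, D. O'Shea,
{\em Using algebraic geometry}, Grad. Texts in Math. {\bf 185}, Springer, 1998.

\bibitem{DKS} C. D'Andrea, T. Krick, M. Sombra,
{\em Heights of varieties in multiprojective spaces and arithmetic
Nullstellens\"atze},
Ann. Sci. \'Ec. Norm. Sup\'er. {\bf 46} (2013), 549--627.

\bibitem{Her} G. Hermann,
{\em Die Frage der endlich vielen Schritte in der Theorie der Polynomideale},
Math. Ann. {\bf 95} (1926), 736--788.

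\bibitem{Hur} A. Hurwitz,
{\em \"Uber die Tr\"agheitsformen eines algebraischen Moduls},
Ann. Mat. Pura Appl. (3) {\bf 20} (1913), 113--151.

\bibitem{Jel} Z. Jelonek,
{\em On the effective Nullstellensatz},
Invent. Math. {\bf 162} (2005), 1--17.

\bibitem{Jou} J.-P. Jouanolou,
{\em Le formalisme du r\'esultant},
Adv. Math. {\bf 90} (1991), 117--263.

\bibitem{Kol} J. Koll\'ar,
{\em Sharp effective Nullstellensatz},
J. Amer. Math. Soc. {\bf 1} (1988), 963--975.

\bibitem{KP} T. Krick, L. M. Pardo,
{\em A computational method for diophantine approximation},
Progr. Math. {\bf 143}, Birkh\"auser, 1996, 193--253.

\bibitem{KPS} T. Krick, L. M. Pardo, M. Sombra,
{\em Sharp estimates for the arithmetic Nullstellensatz},
Duke Math. J. {\bf 109} (2001), 521--598; arXiv:math/9911094.

\bibitem{Mac} F. S. Macaulay,
{\em The algebraic theory of modular systems}, Cambridge Univ. Press, 1916.

\bibitem{Phi} P. Philippon,
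{\em D\'enominateurs dans le th\'eor\`eme des z\'eros de Hilbert},
Acta Arith. {\bf 58} (1991), 1--25.

\bibitem{Pog} G. Pogudin,
{\em Persistent components in Canny's generalized characteristic polynomial},
arXiv:2401.01948 (2024).

\bibitem{Roj} J. M. Rojas,
{\em Solving degenerate sparse polynomial systems faster},
J. Symbolic Comput. {\bf 28} (1999), 155--186.

\bibitem{Som} M. Sombra,
{\em The height of the mixed sparse resultant},
Amer. J. Math. {\bf 126} (2004), 1253--1260.

\bibitem{Wal} R. J. Walker,
{\em Algebraic curves}, Princeton Univ. Press, 1950.

\end{thebibliography}

\end{document}
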